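\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title[On the Alon--Frankl--Lov\'asz conjecture]{On the Alon--Frankl--Lov\'asz conjecture:\\ counterexamples and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Frankl, and Lov\'asz proved for prime $r$ that an $r$-uniform hypergraph with a highly connected box complex has large chromatic number, and they expected the same for every~$r$. This would prove the Erd\H os--Kneser conjecture with no induction on prime factors. We show that their conjecture fails whenever $r$ is not a prime power. More precisely, we determine for all $r$ and $m$ the least chromatic number of an $r$-uniform hypergraph with $m$-connected box complex. It is at most three unless $r$ is a prime power, and it is attained by an induced subhypergraph of a Kneser hypergraph. In the positive direction, we extend Chen's alternative Kneser coloring theorem to hypergraphs of every uniformity. For colorings that attain K\v r\'i\v z's bound, this yields the colorful subhypergraphs that Meunier obtained for prime~$r$.
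\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz~\cite{lovasz} settled Kneser's conjecture by showing that a graph needs many colors if a certain complex built from it is highly connected. The Kneser hypergraph $\KG^r(n,k)$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as vertices, and any $r$ pairwise disjoint sets form a hyperedge. Erd\H os conjectured that its chromatic number is $\lceil \frac{n-r(k-1)}{r-1}\rceil$. Alon, Frankl, and Lov\'asz~\cite{afl} confirmed this by the same strategy. They attached to every $r$-uniform hypergraph $H$ a \emph{box complex} $B(H)$, showed that $B(\KG^r(n,k))$ is $(n-rk-1)$-connected, and proved the following statement for prime~$r$. They expected it to hold in general.

\begin{conjecture}[Alon, Frankl, and Lov\'asz~\cite{afl}]\label{conj:afl}
Let $r,t\ge 2$ and let $H$ be an $r$-uniform hypergraph. If $B(H)$ is $((t-1)(r-1)-1)$-connected, then $H$ is not $t$-colorable.
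\end{conjecture}

Lacking this, they reached composite $r$ by an induction on prime factors that is special to Kneser hypergraphs. That induction has been the weak point of later generalizations. Sarkaria's version with intersection multiplicities broke down precisely there; see Lange and Ziegler~\cite{lz}. Aslam, Chen, Coldren, Frick, and Setiabrata~\cite{accfs} recovered a wide range of multiplicities with a new induction, and Azarpendar and Jafari~\cite{aj} then obtained all of them. Another route proposed in~\cite{accfs}, through an optimal colored Tverberg theorem for prime powers, was recently closed by Sober\'on~\cite{soberon}.

Conjecture~\ref{conj:afl} is true for prime powers by work of \"Ozaydin~\cite{ozaydin} and Volovikov~\cite{volovikov}; see also Lange~\cite{lange}. For other $r$, \"Ozaydin showed that the Borsuk--Ulam theorem used in the proof is false. This rules out one proof, but it does not by itself produce a hypergraph or a coloring. Here we decide the conjecture for all~$r$ and find the best bound that connectivity can give.

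\begin{theorem}\label{thm:main}
Let $r\ge2$ and $m\ge0$. The least chromatic number of a finite $r$-uniform hypergraph with $m$-connected box complex is
\[
\begin{cases}
\big\lfloor \frac{m+1}{r-1}\big\rfloor+2 & \text{if $r$ is a prime power,}\\
3 & \text{if $r=2p^a$ with $p$ an odd prime, $a\ge1$, and $m\ge 2r-5$,}\\
2 & \text{otherwise.}
\end{cases}
\]
In each case the minimum is attained by an induced subhypergraph of a Kneser hypergraph. In particular, if $r$ is not a prime power, then Conjecture~\ref{conj:afl} fails for every $t\ge 2$.
\end{theorem}

The proof rests on an exact description of what the equivariant homotopy type of $B(H)$ says about $\chi(H)$; see Theorem~\ref{thm:real}. Our hypergraphs come from a twisted product of the kind used to realize spaces as box and Hom complexes by Csorba~\cite{csorba} and by Dochtermann and Schultz~\cite{ds}. We show that they can be colored with the number of colors that the topology predicts. For equivariant maps in unbounded dimension we rely on theorems of Avvakumov, Karasev, and Skopenkov~\cite{aks} and of Avvakumov and Kudrya~\cite{ak}. The exceptional role of $r=2p^a$ is known from~\cite{ak, akar}. We locate the exact threshold in that case.

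Thus, when $r$ is not a prime power, the Erd\H os--Kneser conjecture is not a consequence of the topology of the box complex. Our second result shows that the induction on prime factors carries far more than the chromatic number.

\begin{theorem}\label{thm:rigid}
Let $r,t\ge2$, $k\ge1$, and $n=r(k-1)+t(r-1)$. For every proper $t$-coloring of $\KG^r(n,k)$ there is a partition
\[
[n]=X_1\sqcup\dots\sqcup X_r\sqcup T_1\sqcup\dots\sqcup T_t,\qquad |X_j|=k-1,\quad |T_c|=r-1,
\]
such that $X_j\cup\{i\}$ has color $c$ for all $j\in[r]$, $c\in[t]$, and $i\in T_c$.
\end{theorem}

For $r=2$ this is the theorem with which Chen~\cite{chen} proved the conjecture of Johnson, Holroyd, and Stahl on circular chromatic numbers. Chang, Liu, and Zhu~\cite{clz} simplified his proof, and Alishahi, Hajiabolhassan, and Meunier~\cite{ahm} extended it to other Kneser graphs. To our knowledge the statement is new for every $r\ge3$. We prove it for arbitrary set systems; see Theorem~\ref{thm:rigid2}.

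Section~\ref{sec:maps} recalls how colorings give rise to equivariant maps, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:rigid} is devoted to Theorem~\ref{thm:rigid}. We apply it to a question of Meunier and to circular colorings in Section~\ref{sec:appl}.

\section{Transition to equivariant maps}\label{sec:maps}

All hypergraphs and complexes are finite. A coloring is \emph{proper} if no hyperedge is monochromatic. For a set system $\F$ we write $\KG^r(\F)$ for the hypergraph on $\F$ whose hyperedges consist of $r$ pairwise disjoint members.

A \emph{box} of an $r$-uniform hypergraph $H$ is a tuple $(U_1,\dots,U_r)$ of pairwise disjoint nonempty vertex sets such that every transversal is a hyperedge. Boxes are ordered by componentwise inclusion, and $B(H)$ is the order complex of this poset. The symmetric group $\Sy_r$ acts freely on $B(H)$ by permuting the parts.

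We use Quillen's fiber lemma~\cite{bjorner}: an order-preserving map is a homotopy equivalence if the preimages of all principal upper sets, or of all principal lower sets, are contractible. The complex in~\cite{afl} has the ordered hyperedges as vertices, with one simplex for each box. Sending a face to the box that it spans shows, by the fiber lemma, that this complex is homotopy equivalent to~$B(H)$.

Let $W^d$ be the space of tuples $(y_1,\dots,y_r)\in(\R^d)^r$ with $\sum_i y_i=0$, where $\Sy_r$ permutes the entries, and put $W=W^1$. A \emph{free $\Sy_r$-complex} is a nonempty simplicial complex $X$ with a simplicial action that is free on the underlying space. Let $\ind(X)$ be the least $d$ for which there is an equivariant map $X\to W^d\setminus\{0\}$.

\begin{lemma}[\cite{afl}]\label{lem:lower}
If $H$ has a hyperedge, then $\chi(H)\ge \ind(B(H))+1$.
\end{lemma}

\begin{proof}
Given a proper $t$-coloring, identify the colors with the vertices of a simplex in $\R^{t-1}$. Send a box to $(y_1,\dots,y_r)$, where $y_i$ is the average color of $U_i$, and extend affinely. Suppose that all $y_i$ agree at a point in the simplex of some chain. Then a color with positive barycentric coordinate occurs in every part of the largest box of the chain, which gives a monochromatic hyperedge. So subtracting the mean of the $y_i$ yields an equivariant map to $W^{t-1}\setminus\{0\}$.
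\end{proof}

We will use three known results on the index.

\begin{theorem}\label{thm:known}
Let $X$ be a free $\Sy_r$-complex.
\begin{enumerate}
\item[(a)] If $r$ is a prime power and $X$ is $(d(r-1)-1)$-connected, then $\ind(X)>d$ \cite{ozaydin, volovikov}.
\item[(b)] If $r$ is not a prime power, then $\ind(X)\le2$ \cite{aks}.
\item[(c)] If $r$ is neither a prime power nor twice a prime power, then $\ind(X)=1$ \cite{ak}.
\end{enumerate}
\end{theorem}

\section{Proof of the main result}\label{sec:proof}

We first show that Lemma~\ref{lem:lower} is sharp in every equivariant homotopy type. Two faces of a complex are \emph{comparable} if one contains the other. In particular, each face is comparable with itself.

\begin{lemma}\label{lem:tuples}
Let $r\ge 2$, let $P$ be the poset of nonempty faces of a simplicial complex, and let $C$ be the poset of nonempty chains in~$P$. Let $M$ be the poset of tuples $U=(U_1,\dots,U_r)$ of nonempty subsets of $P$ such that, for $i\ne j$, every face in $U_i$ is comparable with every face in~$U_j$. Put
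\[
R=\{(U,s)\in M\times C \ :\ \text{every face in $s$ is comparable with every face in $U_1\cup\dots\cup U_r$}\}.
\]
Then the projections $R\to M$ and $R\to C$ are homotopy equivalences.
\end{lemma}

\begin{proof}
The set $R$ is closed downwards in $M\times C$. Hence the preimage of $M_{\ge U}$ deformation retracts, by $(U',s)\mapsto(U,s)$, onto the fiber over~$U$. The same holds for the other projection. By the fiber lemma it suffices to show that all fibers are contractible.

Fix $s\in C$ and a face $\sigma\in s$. The fiber over $s$ is contracted by
\[
U\le (U_1\cup\{\sigma\},\dots,U_r\cup\{\sigma\})\ge(\{\sigma\},\dots,\{\sigma\}).
\]

Now fix $U\in M$, put $Z=U_1\cup\dots\cup U_r$, and let $N$ be the set of faces that are comparable with all of~$Z$. The fiber over $U$ is the poset of chains in~$N$. So it is enough to find a face in $N$ that is comparable with all of~$N$. This is clear if $|Z|=1$, and we assume $|Z|\ge2$.

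Consider the graph on $Z$ whose edges are the incomparable pairs. Let $D$ be a component, and let $\tau\notin D$ be a face comparable with all of~$D$. Then $\tau$ lies above all of $D$ or below all of~$D$, since no edge joins a face below $\tau$ to a face above~$\tau$. It follows that the components are linearly ordered by inclusion of their faces. A component with more than one face lies in a single $U_i$ and misses the other $U_j$, which are nonempty. Thus there are at least two components.

Let $D$ be the lowest component and let $\sigma$ be the union of its faces. Then $\sigma$ is contained in every face of $Z\setminus D$, so $\sigma$ is a face and $\sigma\in N$. Every $\tau\in N$ contains all faces of $D$ or is contained in all of them. In both cases $\tau$ is comparable with~$\sigma$.
\end{proof}

\begin{theorem}\label{thm:real}
Let $r\ge2$ and let $X$ be a free $\Sy_r$-complex. There is a system $\F$ of sets of equal size such that $B(\KG^r(\F))$ is $\Sy_r$-homotopy equivalent to $X$ and
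\[
\chi(\KG^r(\F))=\ind(X)+1 .
\]
\end{theorem}

\begin{proof}
Let $d=\ind(X)$ and fix an equivariant map $(f_1,\dots,f_r)\colon X\to W^d\setminus\{0\}$. Thus $f_{g(i)}(gx)=f_i(x)$ for $g\in\Sy_r$. Let $u_1,\dots,u_{d+1}$ be the vertices of a regular simplex in $\R^d$ centered at the origin, and put
\[
K_c=\{y\in\R^d \ :\ \langle y,u_c\rangle\ge\langle y,u_{c'}\rangle \text{ for all } c'\}.
\]
These closed cones cover $\R^d$, and $\langle y,u_c\rangle>0$ for every nonzero $y\in K_c$. Since the $f_i(x)$ sum to zero and are not all zero, for each $c$ the closed sets $f_1^{-1}(K_c),\dots,f_r^{-1}(K_c)$ have no common point.

Choose an invariant metric on~$X$. By compactness there is an $\varepsilon>0$ with two properties:
\begin{enumerate}
\item[(i)] for each $c$, no set of diameter at most $\varepsilon$ meets all of $f_1^{-1}(K_c),\dots,f_r^{-1}(K_c)$;
\item[(ii)] every $g\ne1$ moves every point by more than $4\varepsilon$.
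\end{enumerate}
Subdivide $X$ barycentrically until all faces have diameter at most~$\varepsilon$. Let $P$ be the poset of nonempty faces, and let $b(\sigma)$ be the barycenter of $\sigma$.

Let $\widetilde\Gamma$ be the graph on $P\times[r]$ in which $(\sigma,i)$ and $(\tau,j)$ are adjacent if $i\neq j$ and $\sigma,\tau$ are comparable. The group $\Sy_r$ acts on it by $g(\sigma,i)=(g\sigma,g(i))$. By~(ii) the action is free, and distinct vertices in one orbit are at distance at least five. So the quotient $\Gamma=\widetilde\Gamma/\Sy_r$ is a simple graph, the projection $\widetilde\Gamma\to\Gamma$ is a covering, and closed walks of length at most four lift to closed walks. Let $H$ be the hypergraph of $r$-cliques of~$\Gamma$.

\emph{The box complex.} A box of $H$ is a complete $r$-partite subgraph of $\Gamma$ with ordered nonempty parts. Such a graph has a spanning tree whose fundamental cycles have length at most four: join one vertex of the first part to all vertices outside that part, and one vertex of the second part to the rest of the first part. Hence every box lifts to~$\widetilde\Gamma$, and its lifts form one free orbit.

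Every transversal of a lifted box is a clique, so its second coordinates are a permutation of~$[r]$. Changing the vertex chosen in one part shows that the second coordinate is constant on each part. Therefore exactly one lift has the form $(U_1\times\{1\},\dots,U_r\times\{r\})$, and then $(U_1,\dots,U_r)$ belongs to the poset $M$ of Lemma~\ref{lem:tuples}. Conversely, an element of $M$ gives a complete $r$-partite subgraph of $\widetilde\Gamma$. This subgraph has diameter at most two, so it projects injectively to a box.

We have identified the poset of boxes with~$M$. Under this identification $\Sy_r$ acts by $(gU)_{g(i)}=gU_i$. The projections in Lemma~\ref{lem:tuples} are then equivariant homotopy equivalences in the ordinary sense between free $\Sy_r$-complexes. By the equivariant Whitehead theorem they are $\Sy_r$-homotopy equivalences. The order complex of $C$ is a subdivision of $X$, so $B(H)$ is $\Sy_r$-homotopy equivalent to~$X$.

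\emph{The coloring.} Color the orbit of $(\sigma,i)$ with the least $c$ such that $f_i(b(\sigma))\in K_c$. This is well defined by equivariance. A hyperedge lifts to vertices $(\sigma_1,1),\dots,(\sigma_r,r)$ with pairwise comparable faces $\sigma_i$. Their barycenters lie in a single face, so by~(i) the hyperedge is not monochromatic. Thus $\chi(H)\le d+1$, and Lemma~\ref{lem:lower} gives equality.

\emph{The set system.} For a vertex $v$ of $\Gamma$ let $F_v$ consist of $v$ and of all pairs of distinct nonadjacent vertices that contain~$v$. Add private elements to give all $F_v$ the same size. Two of these sets are disjoint exactly when their vertices are adjacent. Hence $H\cong\KG^r(\F)$ for $\F=\{F_v\}$.
\end{proof}

It remains to decide when the index is one for $r=2p^a$. The next lemma carries \"Ozaydin's transfer argument~\cite{ozaydin} from the primary obstruction to the whole stable range.

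We need the following standard facts; see Crabb and James~\cite[Part~II]{cj}. A real vector bundle $\xi$ of rank $N$ over a finite complex $Y$ has a stable cohomotopy Euler class $\gamma(\xi)\in\omega^0(Y;-\xi)$. This class is natural, and it vanishes if $\xi$ has a nowhere zero section. The converse holds if $\dim Y<2(N-1)$. For a finite covering $\pi\colon Y'\to Y$ the transfer satisfies $\pi_!\pi^*x=\pi_!(1)\cdot x$, and the degree of $\pi_!(1)\in\omega^0(Y)$ is the number of sheets. If $Y$ is connected, elements of degree zero in $\omega^0(Y)$ are nilpotent.

\begin{lemma}\label{lem:exists}
If $r$ is not a prime power and $X$ is a connected free $\Sy_r$-complex of dimension at most $2r-5$, then $\ind(X)=1$.
\end{lemma}

\begin{proof}
We need a nowhere zero section of the bundle $\xi=X\times_{\Sy_r}W$ over $Y=X/\Sy_r$. Its rank is $r-1$ and $\dim Y<2(r-2)$, so it suffices to show that $\gamma(\xi)=0$.

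For $0<j<r$ let $\pi_j\colon X/(\Sy_j\times\Sy_{r-j})\to Y$ be the covering with $\binom rj$ sheets. The subgroup $\Sy_j\times\Sy_{r-j}$ fixes a nonzero vector of~$W$. Thus $\pi_j^*\gamma(\xi)=0$, and so $(\pi_j)_!(1)\cdot\gamma(\xi)=0$. As $r$ is not a prime power, the numbers $\binom rj$ have greatest common divisor one. Hence some integer combination of the classes $(\pi_j)_!(1)$ has degree one. This combination is a unit and annihilates $\gamma(\xi)$.
\end{proof}

One dimension higher, a Pontryagin class obstructs the map.

\begin{lemma}\label{lem:obstruction}
Let $r=2q$, where $q=p^a$ with $p$ an odd prime and $a\ge1$. If $X$ is a $(2r-5)$-connected free $\Sy_r$-complex, then $\ind(X)\ge2$.
\end{lemma}

\begin{proof}
Identify $[r]$ with two copies of $E=(\Z/p)^a$. Let $A=E\times E\le\Sy_r$ act by translations on the two copies, and let $s\in\Sy_r$ exchange the copies. Then $s$ normalizes~$A$. It is a product of $q$ transpositions, so it reverses the orientation of~$W$. The group $A$ has odd order and preserves this orientation.

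We use cohomology with coefficients in $\Z/p$. Recall that $H^*(BA)$ modulo its nilradical is a polynomial ring $\Lambda$. Since $X$ is $(2r-5)$-connected, the map $H^i(BA)\to H^i(X/A)$ is bijective for $i\le 2r-5$ and injective for $i=2r-4$. It commutes with the action of~$s$.

As a representation of $A$ we have $W=W'\oplus W''\oplus\R$, where $W'$ and $W''$ are the reduced regular representations of the two factors. Each is a sum of $(q-1)/2$ nontrivial complex characters. So the Euler class $e'$ of $W'$ is a product of nonzero linear forms in~$\Lambda$. With a suitable orientation, $W''$ has Euler class $s^*e'$. Put $e_0=e'\cdot s^*e'\in H^{r-2}(BA)$. Then $e_0\neq0$ in $\Lambda$ and $s^*e_0=e_0$. The Pontryagin class $p_{q-1}$ of the bundle $\xi=X\times_A W$ over $X/A$ is the image of~$e_0^2$.

Suppose that there is an $\Sy_r$-equivariant map $X\to W\setminus\{0\}$. It gives a nowhere zero section of $\xi$ that is invariant under~$s$. Its orthogonal complement $\eta$ is an oriented bundle of rank $r-2$, and $s$ acts on $\eta$ reversing the orientation. The Euler class of $\eta$ comes from a unique class $e\in H^{r-2}(BA)$, and $s^*e=-e$.

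Moreover $p_{q-1}(\xi)=p_{q-1}(\eta)$ is the image of~$e^2$. Injectivity in degree $2r-4$ gives $e^2=e_0^2$. Since $\Lambda$ is a domain, $e=\pm e_0$ in~$\Lambda$. Applying $s^*$ yields $e_0=-e_0$, which is impossible because $p$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower} and Theorem~\ref{thm:real}, the least chromatic number is one more than the least index of an $m$-connected free $\Sy_r$-complex, and it is attained by an induced subhypergraph of a Kneser hypergraph. Let $X_m$ be the join of $m+2$ copies of $\Sy_r$. This complex is free, $m$-connected, and of dimension $m+1$.

If $r$ is a prime power, put $d=\lfloor\frac{m+1}{r-1}\rfloor+1$. Every $m$-connected free complex has index at least $d$ by Theorem~\ref{thm:known}(a). On the other hand, $W^d\setminus\{0\}$ is $(d(r-1)-2)$-connected and $d(r-1)-2\ge m$. So an equivariant map on $X_m$ can be built cell by cell, and $\ind(X_m)=d$.

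If $r=2p^a$ with $p$ odd, then $\ind(X_m)=1$ for $m\le 2r-6$ by Lemma~\ref{lem:exists}. For $m\ge2r-5$ every $m$-connected free complex has index two, by Lemma~\ref{lem:obstruction} and Theorem~\ref{thm:known}(b). For all remaining $r$ the index is one by Theorem~\ref{thm:known}(c).

Finally, let $r$ not be a prime power, so that $r\ge6$. For $t\ge3$, Conjecture~\ref{conj:afl} fails because three colors suffice for every~$m$. For $t=2$ it fails because $r-2\le 2r-6$.
\end{proof}

Taking for $X$ the box complex of a Kneser hypergraph, Theorems~\ref{thm:real} and~\ref{thm:known}(b) also give the following.

\begin{corollary}\label{cor:blind}
Let $r$ not be a prime power and let $n\ge rk$. There is a $3$-colorable induced subhypergraph of some $r$-uniform Kneser hypergraph whose box complex is $\Sy_r$-homotopy equivalent to $B(\KG^r(n,k))$.
\end{corollary}

\section{A theorem of Chen for hypergraphs}\label{sec:rigid}

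To make the induction work we allow a set to have several colors. Let $V$ be a finite set, and let $\U_1,\dots,\U_t$ be families of nonempty subsets of $V$ that are closed under taking supersets. We call them an \emph{$r$-system} if no $\U_c$ contains $r$ pairwise disjoint sets.

A \emph{placement} is a tuple $X=(X_1,\dots,X_r)$ of pairwise disjoint, possibly empty, subsets of~$V$. Its \emph{holes} are the elements of $V$ in no~$X_j$. A placement is \emph{plain} if no $X_j$ lies in any~$\U_c$. The \emph{defect} of the system is the least number of holes of a plain placement. A plain placement is \emph{rigid} if its holes can be partitioned into sets $T_1,\dots,T_t$ of size $r-1$ such that
\[
X_j\cup\{i\}\in\U_c\qquad\text{for all } j\in[r],\ c\in[t],\ i\in T_c .
\]
In that case every hole $i$ and every $j$ satisfy
\begin{equation}\label{eq:only}
X_j\cup\{i\}\in\U_c \ \Longrightarrow\ i\in T_c .
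\end{equation}
Indeed, otherwise we could add the elements of $T_c$ to the other $r-1$ parts and get $r$ pairwise disjoint members of~$\U_c$.

\begin{theorem}\label{thm:rigid2}
Let $r\ge2$ and $t\ge1$. An $r$-system of $t$ families has defect at most $t(r-1)$. If equality holds, then it has a rigid placement.
\end{theorem}

The inequality is K\v r\'i\v z's theorem~\cite{kriz}, and the new part is the case of equality. We use Dold's theorem~\cite{dold}: for a prime $r$ there is no $\Z/r$-equivariant map from an $m$-connected complex to a free complex of dimension at most~$m$.

\begin{lemma}\label{lem:prime}
Theorem~\ref{thm:rigid2} holds if $r$ is a prime.
\end{lemma}

\begin{proof}
Put $n=|V|$ and $D=t(r-1)$, and assume that the defect is at least~$D$. We find a rigid placement, which proves both assertions.

If $n=D$, then every singleton lies in some~$\U_c$. Each family contains at most $r-1$ singletons, so the empty placement is rigid. Now let $n>D$.

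The nonempty placements form the face poset $L$ of the $n$-fold join of~$[r]$, which is $(n-2)$-connected. Let $S$ be the poset of nonempty subsets of $[t]\times[r]$ that contain no set $\{c\}\times[r]$. This is the face poset of the join of $t$ copies of the boundary of an $(r-1)$-simplex, a sphere of dimension $D-1$. Cyclic shifts of $[r]$ give free actions of $\Z/r$ on $L$ and~$S$. On the set $Q\subset L$ of placements that are not plain, define the order-preserving equivariant map
\[
\lambda\colon Q\to S,\qquad \lambda(X)=\{(c,j) : X_j\in\U_c\}.
\]

Call a plain placement \emph{tight} if it has exactly $D$ holes. Every placement strictly above a tight one lies in~$Q$. Let $Q'$ consist of $Q$ and the tight placements. The order complex of $Q'$ arises from that of $Q$ by attaching a cone over $L_{>X}$ for each tight~$X$, and these cones are permuted freely.

Suppose that $\lambda$ is null-homotopic on $L_{>X}$ for every tight $X$; this includes the case that there are none. Then $\lambda$ extends equivariantly to the order complex of~$Q'$. The placements in $L\setminus Q'$ use at most $n-D-1$ elements, so the order complex of $L\setminus Q'$ has dimension at most $n-D-2$. The order complex of $L$ is contained in the join of those of $L\setminus Q'$ and~$Q'$. We obtain an equivariant map from it to a free complex of dimension at most $(n-D-2)+(D-1)+1=n-2$. This contradicts Dold's theorem.

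So there is a tight $X$ such that $\lambda$ is not null-homotopic on~$L_{>X}$. Let $T$ be its set of holes, and identify $L_{>X}$ with the face poset of the $|T|$-fold join of~$[r]$, on the vertex set $T\times[r]$. For each vertex $(i,j)$ choose a color $\kappa(i,j)$ with $X_j\cup\{i\}\in\U_{\kappa(i,j)}$. The assignment $(i,j)\mapsto(\kappa(i,j),j)$ defines a simplicial map $\mu$ to the sphere~$S$, and $\mu\le\lambda$ on faces. Thus $\mu$ is homotopic to $\lambda$, and so it is surjective. Since $|T|=D$, every facet of $S$ is the bijective image of a facet, which assigns a part to each element of~$T$.

For a color $c$ let $G_c$ be the bipartite graph between $T$ and $[r]$ whose edges are the pairs with $\kappa(i,j)=c$. By surjectivity, any $r-1$ elements of $[r]$ can be matched in~$G_c$. All of $[r]$ cannot be matched, because that would give $r$ pairwise disjoint members of~$\U_c$. By Hall's theorem, the set $T_c$ of neighbors of $[r]$ in $G_c$ has exactly $r-1$ elements.

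The sets $T_c$ cover $T$ and their sizes add up to~$|T|$, so they partition~$T$. For $i\in T_c$ and any $j$ we have $i\in T_{\kappa(i,j)}$, and hence $\kappa(i,j)=c$. Thus $X$ is rigid.
\end{proof}

The next lemma starts from the reduction of Alon, Frankl, and Lov\'asz in the form used by K\v r\'i\v z. The point is that the two levels of the induction cannot disagree about colors.

\begin{lemma}\label{lem:product}
If Theorem~\ref{thm:rigid2} holds for $r=a$ and for $r=b$, then it holds for $r=ab$.
\end{lemma}

\begin{proof}
Let $\U_1,\dots,\U_t$ be an $ab$-system of defect~$\delta$. Let $\V_c$ be the family of sets that contain $a$ pairwise disjoint members of~$\U_c$. The $\V_c$ form a $b$-system, whose defect $\delta'$ is at most $t(b-1)$.

Take a plain placement $(Y_1,\dots,Y_b)$ for this system with $\delta'$ holes. On each $Y_\beta$ the $\U_c$ restrict to an $a$-system, whose defect $\delta_\beta$ is at most $t(a-1)$. Combining plain placements inside the $Y_\beta$ gives
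\[
\delta\le\delta'+\delta_1+\dots+\delta_b\le t(b-1)+bt(a-1)=t(ab-1).
\]

Now let $\delta=t(ab-1)$. Then $\delta'=t(b-1)$, so we may take $(Y_1,\dots,Y_b)$ to be rigid, with holes $T^0_1,\dots,T^0_t$. Moreover $\delta_\beta=t(a-1)$ for every~$\beta$. So $Y_\beta$ carries a rigid placement $(X_{\beta,1},\dots,X_{\beta,a})$, with holes $T^\beta_1,\dots,T^\beta_t$. The $ab$ sets $X_{\beta,j}$ form a plain placement with $\delta$ holes. These holes are partitioned into the sets
\[
T_c=T^0_c\cup T^1_c\cup\dots\cup T^b_c ,
\]
each of size $ab-1$. We claim that this placement is rigid.

Let $i\in T_c$ and consider a part $X_{\beta,j}$. By minimality of $\delta$, the set $X_{\beta,j}\cup\{i\}$ lies in some~$\U_{c'}$. We show that $c'=c$. If $i\in T^\beta_c$, this is~\eqref{eq:only} for the placement inside~$Y_\beta$.

If $i\in T^0_c$, add the elements of $T^\beta_{c'}$ to the other $a-1$ parts inside~$Y_\beta$. This shows $Y_\beta\cup\{i\}\in\V_{c'}$, and~\eqref{eq:only} for $(Y_1,\dots,Y_b)$ gives $c'=c$. We now know, for every color, that its holes of level zero give this color to any of the $ab$ parts.

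Finally, let $i\in T^\alpha_c$ with $\alpha\notin\{0,\beta\}$, and suppose that $c'\ne c$. Then $i\notin T_{c'}$. Add $i$ to $X_{\beta,j}$, and add the elements of $T^\beta_{c'}$ to the other parts inside~$Y_\beta$. For each of the $b-1$ indices $\beta'\ne\beta$, distribute $T^{\beta'}_{c'}$ and one element of $T^0_{c'}$ among the $a$ parts inside~$Y_{\beta'}$. We obtain $ab$ pairwise disjoint members of~$\U_{c'}$, a contradiction.
\end{proof}

Theorem~\ref{thm:rigid2} follows from Lemmas~\ref{lem:prime} and~\ref{lem:product}.

Let $\F$ be a system of nonempty subsets of~$V$. Its \emph{$r$-colorability defect} $\cd^r(\F)$ is the least number of holes of a placement none of whose parts contains a member of~$\F$. Given a proper coloring of $\KG^r(\F)$, let $\U_c$ consist of the sets that contain a member of color~$c$. This is an $r$-system of defect $\cd^r(\F)$.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
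For the $k$-subsets of $[n]$, a placement is plain exactly when all parts have size at most $k-1$. So the defect is $n-r(k-1)=t(r-1)$, and Theorem~\ref{thm:rigid2} gives a rigid placement. It has $t(r-1)$ holes, which forces $|X_j|=k-1$ for all~$j$.
\end{proof}

\section{Colorful subhypergraphs and circular colorings}\label{sec:appl}

Throughout this section $r,t\ge2$, and $\F$ is a set system with $\cd^r(\F)=t(r-1)$ and $\chi(\KG^r(\F))=t$. The $k$-subsets of $[n]$ with $n=r(k-1)+t(r-1)$ are an example.

Given a proper $t$-coloring, take a rigid placement. For $i\in T_c$ and $j\in[r]$ choose a member $A_{j,i}\subset X_j\cup\{i\}$ of $\F$ of color~$c$. This member contains $i$, because the placement is plain. The sets $A_{j,i}$ and $A_{j',i'}$ are disjoint whenever $j\ne j'$ and $i\ne i'$.

For prime $r$, Meunier~\cite{meunier} found in every properly colored Kneser hypergraph $\KG^r(\F)$ a complete $r$-partite subhypergraph on $\cd^r(\F)$ vertices in which no part repeats a color and the part sizes differ by at most one. He left open whether this holds for other~$r$. For optimal colorings of our set systems it does, and the colors can even be prescribed. The case $r=2$ is the $K_{l,m}$-theorem of Simonyi and Tardos~\cite{st}.

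\begin{corollary}\label{cor:colorful}
Let $o\colon[t]\to[r]$ be a nonconstant map. Every proper $t$-coloring of $\KG^r(\F)$ has a complete $r$-partite subhypergraph on $\cd^r(\F)$ vertices whose $j$th part consists of one vertex of each color $c$ with $o(c)\ne j$. In particular, the part sizes can be made to differ by at most one.
\end{corollary}

\begin{proof}
For each $c$ fix a bijection $j\mapsto i(c,j)$ from $[r]\setminus\{o(c)\}$ to~$T_c$. Let the $j$th part consist of the sets $A_{j,i(c,j)}$ with $o(c)\ne j$. It is nonempty since $o$ is nonconstant, and sets in different parts are disjoint. For the last statement, choose $o$ with fibers as equal as possible.
\end{proof}

The \emph{circular chromatic number} of a hypergraph is the infimum of all $\rho$ for which the vertices can be mapped to the circle $\R/\rho\Z$ so that each hyperedge has two vertices at distance at least one. It is at most the chromatic number. For Kneser graphs, the next statement is the conjecture of Johnson, Holroyd, and Stahl proved by Chen~\cite{chen}.

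\begin{corollary}\label{cor:circular}
The circular chromatic number of $\KG^r(\F)$ is~$t$.
\end{corollary}

\begin{proof}
Suppose that there is such a map with $\rho<t$, and represent its values by positions in $[0,\rho)$. Giving color $c$ to the positions in $[c-1,c)$ is a proper $t$-coloring. Let $m_c$ be the least position of a set $A_{j,i}$ with $i\in T_c$, and put $m_{t+1}=m_1+\rho$.

Fix $c\in[t]$. Take a set $A_{j,i}$ of the cyclically next color at which the minimum is attained. Assign the elements of $T_c$ to the $r-1$ indices other than~$j$. This gives a hyperedge that lies in the arc from $m_c$ to $m_{c+1}$, so $m_{c+1}-m_c\ge1$. Summing over $c$ gives $\rho\ge t$, a contradiction.
\end{proof}

\section{Final remarks}

\begin{remark}
The hypergraphs in Theorem~\ref{thm:real} are clique hypergraphs of graphs $\Gamma$, and their box complex is the complex $\mathrm{Hom}(K_r,\Gamma)$. So if $r$ is not a prime power, there are graphs with $\mathrm{Hom}(K_r,\Gamma)$ arbitrarily highly connected whose vertices split into three $K_r$-free sets. Two sets suffice unless $r$ is twice a prime power. These graphs come from fine subdivisions and are very large. It would be interesting to find a small explicit counterexample to Conjecture~\ref{conj:afl} for $r=6$ and $t=2$.
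\end{remark}

\begin{remark}
We do not settle Meunier's question for colorings with more than $\cd^r(\F)/(r-1)$ colors, since Lemma~\ref{lem:product} needs equality at both levels of the induction. If $r$ is not a prime power, Corollary~\ref{cor:blind} shows that a positive answer cannot be derived from the equivariant homotopy type of the box complex alone.
\end{remark}

\end{document}
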